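\documentclass[prl,reprint,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}
\title{Breakdown of Gaussian Eigenvector Statistics in Strongly Perturbed Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvector statistics of (1+1)D Quantum Field Theory at large perturbation strength, beyond the reach of Hamiltonian truncation. We treat the sine-Gordon, double sine-Gordon and massive sine-Gordon models for all frequencies $\beta^2<4\pi$. We prove that every eigenstate of bounded energy density is concentrated, up to an arbitrarily small part of its norm, on a set of Fock states that fills an exponentially small fraction of each unperturbed energy shell. Consequently, even inside a single degenerate shell, the distribution of components moves to the maximal distance from the Gaussian prediction of Random Matrix Theory as the system grows. Its kurtosis diverges exponentially, and its tail reaches, up to logarithms, the slowest algebraic decay allowed by normalisation. The proof is non-perturbative in the coupling and assumes neither chaos nor thermalisation.
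\end{abstract}
\maketitle

\emph{Introduction.}{---} Random Matrix Theory (RMT) makes two basic predictions for a chaotic Hamiltonian: its levels repel \cite{BGS}, and the components of its eigenvectors are Gaussian \cite{PT,Berry}. In many-body systems the second prediction is understood to hold within an energy shell of the unperturbed model \cite{BISZ}. In this form it underlies the usual arguments for the Eigenstate Thermalisation Hypothesis (ETH) \cite{Deutsch,Srednicki}.

In Quantum Field Theory (QFT) both predictions have been tested with the Truncated Conformal Space Approach (TCSA) \cite{YZ} and related methods. Level repulsion is well confirmed \cite{BKM,SPS,DFKW,SS}, but the status of the eigenvectors is unclear. Srdin\v{s}ek, Prosen and Sotiriadis \cite{SPS} found non-Gaussian components with algebraic tails in the double sine-Gordon (DSG), massive sine-Gordon (MSG) and $\phi^4$ models. Their DSG data converged up to perturbation strength $l\approx5$, where $l$ is the system size in units of the inverse breather mass, and they suggested that the effect may persist for all $l$. They later found exceptional eigenstates that deviate from ETH \cite{SPS2}. On the other hand, Delacr\'etaz \emph{et al.} \cite{DFKW} recovered Gaussian statistics in the lightcone $\phi^4$ model by keeping only basis states whose mean energy is close to the eigenvalue.

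This evidence is numerical, and it leaves open whether RMT is restored at large $l$ once a suitable window of basis states is chosen. For lattice models, deviations from RMT are known numerically \cite{BBMH,BHK}, and Vanhala \emph{et al.} \cite{VJO} showed that given mode occupations bound the number of basis states that an eigenvector can fill. The obstacle to using this idea in QFT is that the occupations in individual excited eigenstates of a non-integrable model are unknown.

In this Letter we settle the question at large $l$ for the sine-Gordon (SG), DSG and MSG models. We show that the interaction forces \emph{every} eigenstate to contain many more high-momentum quanta than almost all basis states of comparable energy. The resulting deviation from RMT is exponentially large in $l$. It cannot be removed by an energy-dependent envelope, since it occurs within exactly degenerate shells. To our knowledge this is the first proof of non-Gaussian eigenvector statistics in a non-integrable QFT.

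\emph{Models \& Observables.}{---} We consider a boson of mass $m\ge0$ on $[0,L]$ with Dirichlet boundary conditions and Hamiltonian $H=H_0+V$, where
\begin{equation}
H_0=\sum_{j\ge1}\omega_ja_j^\dagger a_j,\quad
V=-\sum_{\nu=1}^p\lambda_\nu\int_0^L\!\cos\beta_\nu\phi\,\dd x .
\end{equation}
Here $k_j=\pi j/L$, $\omega_j=(k_j^2+m^2)^{1/2}$, $0<\beta_1<\dots<\beta_p<\sqrt{4\pi}$, and the $\lambda_\nu$ are real with $\lambda_p\ne0$. We write $\Delta_\nu=\beta_\nu^2/4\pi$, $\beta=\beta_p$ and $\Delta=\Delta_p$. The SG, DSG and MSG correspond to $(p=1,m=0)$, $(p=2,m=0)$ and $(p=1,m>0)$. The renormalised cosines are constructed in the Supplemental Material. We fix a unit of mass and keep $m$ and $\lambda_\nu$ fixed, so that $l\propto L$.

As basis we take the Fock states $|\Phi_i^0\rangle$ of a free boson of mass $\mu\ge0$, with energies $E_i^0$. For $m=0$ we set $\mu=0$, which is the Conformal Field Theory (CFT) basis of TCSA. For $m>0$ any fixed $\mu$ is allowed. Field and space reflection split the basis into four sectors, labelled by the parities of the numbers of quanta in odd and in even modes.

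A \emph{shell} is the set of basis states of one sector with $U-2\pi/L<E_i^0\le U$, for some $U$. In the CFT basis this is exactly one of the degenerate shells of Ref.~\cite{SPS}. A \emph{subshell} is the part of a shell in which the occupation numbers of all modes with $k_j\le T$ take prescribed values, where $T$ is the energy scale introduced below.

Let $c_i=\langle\Phi_i^0|\Phi\rangle$ be the components of a normalised eigenstate. For a set $S$ of $D$ basis states with weight $w_S=\sum_{i\in S}|c_i|^2>0$, we study the intensities
\begin{equation}
z_i=D|c_i|^2/w_S,\qquad i\in S .
\end{equation}
We denote their averages by an overline, so that $\overline z=1$, and the fraction exceeding $u$ by $P(z>u)$. Real Gaussian components give the Porter--Thomas law, for which $\overline{z^2}=3$ and $P(z>u)\le e^{-u/2}$.

\emph{Eigenvector statistics.}{---} Our main result is the following.

\textbf{Theorem.} \emph{Fix the model, the basis and $0<\epsilon\le1/16$. There are constants $c,C>0$ with the following property. Let $T\ge3$ and}
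\begin{equation}\label{eq:range}
L\ge CL_T\log T,\qquad L_T=(T\log T)^{3-2\Delta},
\end{equation}
\emph{and put $\xi=cL/L_T$. Then there is a set $\cG$ of basis states such that:}

(i) \emph{Every eigenstate with energy $E\le T^2L$ satisfies $\sum_{i\in\cG}|c_i|^2\ge1-\epsilon$. So does every normalised superposition of such eigenstates with energies in an interval of length $T$.}

(ii) \emph{$\cG$ contains at most a fraction $e^{-\xi}$ of any shell and of any subshell.}

At fixed energy density we have $\xi\propto l$. The energy density may also grow with $l$: condition \eqref{eq:range} covers all levels up to $EL\sim l^{2+2/(3-2\Delta)}/\log^4l$. For the frequencies $(1,2.5)$ of Ref.~\cite{SPS} this power is close to $3$.

To obtain the statistics, take an eigenstate as in (i) belonging to one sector, and partition that sector into shells or into subshells. Discard those with zero weight, and those that have more than a fraction $\sqrt\epsilon$ of their weight outside $\cG$. By (i), the discarded weight is at most $\sqrt\epsilon$. Increasing $C$, we may assume $\xi\ge4$. Then \emph{every remaining shell or subshell} satisfies
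\begin{align}
P(z>\epsilon^{1/4})&\le\epsilon^{1/4}+e^{-\xi},\label{eq:bulk}\\
\overline{z^q}&\ge(3/4)^qe^{(q-1)\xi}\quad\text{for all }q>1,\label{eq:mom}\\
P(z>u)&\ge\frac1{u\log^2u}\quad\text{for some }u\ge\tfrac14e^{\xi}.\label{eq:tail}
\end{align}
Indeed, the intensities outside $\cG$ sum to at most $\sqrt\epsilon D$, so Markov's inequality and (ii) give \eqref{eq:bulk}. Those inside $\cG$ number at most $e^{-\xi}D$ and sum to at least $3D/4$, so H\"older's inequality gives \eqref{eq:mom}. For $u_0=e^\xi/4$ the same two facts give
\[
\int_{u_0}^\infty P(z>u)\,\dd u=\overline{(z-u_0)_+}\ge\tfrac34-\tfrac14=\tfrac12 .
\]
If \eqref{eq:tail} failed, this integral would be at most $1/\log u_0<1/2$.

Since $\epsilon$ is arbitrary, \eqref{eq:bulk} shows that for $l\to\infty$ at fixed $T$ the distribution of $z$ collapses onto $z=0$, outside shells of vanishing total weight. Its Kolmogorov distance from the Porter--Thomas law therefore tends to the maximal value $1$. The norm is carried by the tail. Normalisation alone implies $P(z>u)\le1/u$, and \eqref{eq:tail} reaches this limit up to a logarithmic factor. In particular, no bound $P(z>u)\le\mathrm{const}\times u^{-q}$ with $q>1$ holds uniformly in $l$. As $\cG$ is the same for all eigenstates, the argument applies equally to histograms that pool many eigenvectors, like those of Ref.~\cite{SPS}.

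One may instead select basis states by their mean energy $\langle\Phi_i^0|H|\Phi_i^0\rangle$, following Ref.~\cite{DFKW}. For the SG and DSG, at fixed $T$ and large $L$, we show that (ii) also holds for every such window below $T^2L$ whose width exceeds a constant times $L^{1-\Delta_1}$. Such a window either carries weight less than $\sqrt\epsilon$ or obeys \eqref{eq:bulk}--\eqref{eq:tail}.

\emph{Origin of the deviation.}{---} Let $N_K=\sum_{K<k_j<2K}a_j^\dagger a_j$ count the quanta in a momentum band. Let $g_\nu=\lambda_\nu K^{\Delta_\nu-2}$ be the dimensionless couplings at this scale, and $g=g_p$. The central step is that a state with too few quanta in the band is almost orthogonal to every eigenstate.

\textbf{Proposition.} \emph{For each $\epsilon>0$ there is $\kappa\in(0,1)$, depending only on $\epsilon$ and the frequencies, with the following property. Let $m\le\kappa K$, $|g|\le\kappa$ and $\sum_{\nu<p}|g_\nu|\le\kappa|g|$. If a unit vector $\chi$ satisfies}
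\begin{equation}\label{eq:few}
\langle H_0\rangle_\chi\le\kappa K^2L,\qquad\langle N_K\rangle_\chi+1\le\kappa g^2KL,
\end{equation}
\emph{then its spectral weight for $H$ in any interval of length $K$ is at most $\epsilon$.}

The conditions on the couplings hold for any $\lambda_\nu$ once $K$ is large. For the proof we construct an extensive operator $O$ that is small on states with a nearly empty band. At the same time, $i[V,O]$ is close to a non-zero number of order $gL$ on all states of energy density much below $K^2$. Together these properties force the survival amplitude of $\chi$ to decay rapidly. This is a variant of the positive commutator method \cite{Mourre,BFSS}.

It follows that an eigenstate has, with high probability, a density of at least order $K^{2\Delta-3}$ of quanta in the band. This power law is analogous to the momentum tail produced by contact interactions \cite{Tan}. In a typical basis state of energy density of order $T^2$, by contrast, the band occupation is exponentially small in $K/T$. The two behaviours are incompatible for $K\sim T\log T$, and $\cG$ consists of basis states that have the larger occupation. Complete proofs are given in the Supplemental Material.

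\emph{Discussion.}{---} We have proved that the non-Gaussian statistics observed in Ref.~\cite{SPS} is not a feature of weak perturbations only. It holds for all sufficiently large $l$ and for every eigenstate of bounded energy density. The distribution does not remain unchanged, however, as the data at $l\lesssim5$ suggest: it departs ever further from RMT. The proof does not distinguish SG from DSG, so this departure carries no information about integrability.

The theorem is asymptotic. We have not evaluated its constants, and it does not describe the histograms at $l\lesssim5$ or give the tail at every $u$. It does not cover the $\phi^4$ model, so it is not in conflict with the data of Ref.~\cite{DFKW}, and it makes no claim about level spacings. Nor does it contradict ETH. It does show that ETH in these models cannot rest on Gaussian components whose variance depends only on the unperturbed energy and on the occupations of the modes $k\le T$. Whether a finer envelope restores Gaussian fluctuations remains open.

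\begin{thebibliography}{99}
\bibitem{BGS} O. Bohigas, M.-J. Giannoni, and C. Schmit, Phys. Rev. Lett. \textbf{52}, 1 (1984).
\bibitem{PT} C. E. Porter and R. G. Thomas, Phys. Rev. \textbf{104}, 483 (1956).
\bibitem{Berry} M. V. Berry, J. Phys. A \textbf{10}, 2083 (1977).
\bibitem{BISZ} F. Borgonovi, F. M. Izrailev, L. F. Santos, and V. G. Zelevinsky, Phys. Rep. \textbf{626}, 1 (2016).
\bibitem{Deutsch} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991).
\bibitem{Srednicki} M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994).
\bibitem{YZ} V. P. Yurov and Al. B. Zamolodchikov, Int. J. Mod. Phys. A \textbf{5}, 3221 (1990).
\bibitem{BKM} G. P. Brandino, R. M. Konik, and G. Mussardo, J. Stat. Mech. (2010) P07013.
\bibitem{SPS} M. Srdin\v{s}ek, T. Prosen, and S. Sotiriadis, Phys. Rev. Lett. \textbf{126}, 121602 (2021), arXiv:2012.08505.
\bibitem{DFKW} L. V. Delacr\'etaz, A. L. Fitzpatrick, E. Katz, and M. T. Walters, JHEP \textbf{02} (2023) 045, arXiv:2207.11261.
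\bibitem{SS} N. Shrayer and J. Sonnenschein, arXiv:2506.10784.
\bibitem{SPS2} M. Srdin\v{s}ek, T. Prosen, and S. Sotiriadis, Phys. Rev. Lett. \textbf{132}, 021601 (2024).
\bibitem{BBMH} W. Beugeling, A. B\"acker, R. Moessner, and M. Haque, Phys. Rev. E \textbf{98}, 022204 (2018).
\bibitem{BHK} A. B\"acker, M. Haque, and I. M. Khaymovich, Phys. Rev. E \textbf{100}, 032117 (2019).
\bibitem{VJO} T. I. Vanhala, N. J\"arvelin, and T. Ojanen, arXiv:2501.17649.
\bibitem{Mourre} E. Mourre, Commun. Math. Phys. \textbf{78}, 391 (1981).
\bibitem{BFSS} V. Bach, J. Fr\"ohlich, I. M. Sigal, and A. Soffer, Commun. Math. Phys. \textbf{207}, 557 (1999).
\bibitem{Tan} S. Tan, Ann. Phys. \textbf{323}, 2952 (2008).
\bibitem{Frohlich} J. Fr\"ohlich, Commun. Math. Phys. \textbf{47}, 233 (1976).
\bibitem{Barashkov} N. Barashkov, arXiv:2203.06626.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I, II and IV (Academic Press).
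\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials} (American Mathematical Society), Chap. VII.
\end{thebibliography}

\clearpage
\onecolumngrid
\section*{Supplemental Material}

This supplement contains:
\begin{itemize}
\item the construction of the Hamiltonian, with bounds uniform in the volume,
\item the commutator estimate and the proof of the Proposition,
\item the proofs of parts (i) and (ii) of the Theorem,
\item the extension to windows defined by the mean energy of the basis states.
\end{itemize}
Constants $C$ may change from line to line. In the first three sections they depend only on the frequencies and on two fixed functions $\eta,\zeta$.

\subsection*{Weyl operators and removal of the cutoff}

For a finitely supported sequence $F=(F_j)$ let $a(F)=\sum_j\bar F_ja_j$ and
\[
W(F)=e^{i[a(F)+a^\dagger(F)]}=e^{-\|F\|^2/2}e^{ia^\dagger(F)}e^{ia(F)} .
\]
Scalar products are antilinear in the first argument. The Weyl relations and differentiation of the normal-ordered form give
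\begin{align}
[W(F),W(G)]&=-2i\sin(\mathrm{Im}\langle F,G\rangle)\,W(F+G),\label{eq:weyl}\\
\partial W(F)&=ia^\dagger(\partial F)W(F)+iW(F)a(\partial F)-\tfrac12(\partial\|F\|^2)W(F).\label{eq:der}
\end{align}
Integrating \eqref{eq:der} along the path $\tau F$ yields
\begin{equation}\label{eq:path}
W(F)-e^{-\|F\|^2/2}=i\int_0^1\!\dd\tau\,e^{-(1-\tau^2)\|F\|^2/2}\big[a^\dagger(F)W(\tau F)+W(\tau F)a(F)\big].
\end{equation}
Hence, for unit vectors,
\begin{equation}\label{eq:vac}
\big|\langle\chi|W(F)|\chi'\rangle-e^{-\|F\|^2/2}\langle\chi|\chi'\rangle\big|\le\|a(F)\chi\|+\|a(F)\chi'\| .
\end{equation}
We call a unit vector \emph{$\theta$-bounded} if $\langle H_0\rangle\le\theta^2L$. Consider a family of the form
\begin{equation}\label{eq:family}
F_x(j)=\frac{\alpha_j\sin k_jx+\alpha'_j\cos k_jx}{\sqrt{L\omega_j}} .
\end{equation}
Parseval's identity, applied separately to sines and cosines, gives $\int_0^L\|a(F_x)\chi\|^2\dd x\le\sum_j(|\alpha_j|^2+|\alpha_j'|^2)\|a_j\chi\|^2/\omega_j$. By the Cauchy--Schwarz inequality, a $\theta$-bounded $\chi$ then satisfies
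\begin{equation}\label{eq:pars}
\int_0^L\|a(F_x)\chi\|\,\dd x\le\theta L\,\sup_j\frac{|\alpha_j|+|\alpha'_j|}{\omega_j}.
\end{equation}

Let $e_j(x)=\sqrt{2/L}\sin k_jx$ and $d(x)=\min(x,L-x)$. For a smooth even function $b$ of compact support put $\check b(r)=\int b(k)e^{ikr}\dd k/2\pi$. Poisson summation gives
\[
\sum_jb(k_j)e_j(x)e_j(y)=\sum_{n\in\mathbb Z}\big[\check b(x-y+2nL)-\check b(x+y+2nL)\big].
\]
Suppose that $b$ is supported in $|k|\le2\Lambda$, that $\Lambda L\ge1$, and that $|b^{(n)}|\le B\Lambda^{-n}$ for $0\le n\le4$. Then $|\check b(r)|\le CB\Lambda(1+\Lambda|r|)^{-4}$. All arguments above other than $x-y$ have modulus at least $d(x)+d(y)$, so
\begin{equation}\label{eq:poisson}
\Big|\sum_jb(k_j)e_j(x)e_j(y)-\check b(x-y)\Big|\le\frac{CB\Lambda}{[1+\Lambda d(x)+\Lambda d(y)]^3}.
\end{equation}

Fix a smooth even $\eta$ with $0\le\eta\le1$, $\eta(k)=1$ for $|k|\le1/2$ and $\eta(k)=0$ for $|k|\ge1$. The regularised interaction is the bounded operator
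\begin{equation}
V^\Lambda=-\sum_\nu\frac{\lambda_\nu}2\Lambda^{\Delta_\nu}\int_0^L\!\dd y\,\big[W(\beta_\nu f_y^\Lambda)+W(-\beta_\nu f_y^\Lambda)\big],\qquad f_y^\Lambda(j)=\frac{\eta(k_j/\Lambda)e_j(y)}{\sqrt{2\omega_j}} .
\end{equation}
For $m=0$ its limit is the interaction used in TCSA, up to constants absorbed in the $\lambda_\nu$. The existence of the sine-Gordon theory for $\beta^2<4\pi$ is classical \cite{Frohlich}. We need the following quantitative version, whose scale-by-scale proof is a Hamiltonian analogue of the Euclidean variational approach \cite{Barashkov}.

\textbf{Lemma 1.} \emph{Let $\Lambda'\ge\Lambda\ge\max(m,1/L)$, let $G$ be supported in $k_j\le\Lambda/2$, and let $\chi,\chi'$ be $\theta$-bounded. Then}
\[
\big|\langle\chi|\Lambda'^{\Delta}W(\beta f_y^{\Lambda'}+G)-\Lambda^{\Delta}W(\beta f_y^{\Lambda}+G)|\chi'\rangle\big|\le Z_\Lambda(y),\qquad
\int_0^LZ_\Lambda\,\dd y\le C\Lambda^{\Delta-1}\Big(\theta L+1+\frac{m^2L}\Lambda\Big),
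\]
\emph{with $Z_\Lambda$ independent of $G$ and $\Lambda'$. The same holds with $(\beta,\Delta)$ replaced by $(\pm\beta_\nu,\Delta_\nu)$.}

\emph{Proof.} The sequence $\dot F_y=\beta\partial_\Lambda f_y^\Lambda$ is supported in $\Lambda/2<k_j<\Lambda$, so it is orthogonal to $G$. By \eqref{eq:der}, $W=W(\beta f_y^\Lambda+G)$ obeys
\[
\partial_\Lambda(\Lambda^\Delta W)=\Lambda^\Delta\big[ia^\dagger(\dot F_y)W+iWa(\dot F_y)+\gamma_\Lambda(y)W\big],\qquad
\gamma_\Lambda(y)=\frac\Delta\Lambda-\frac{\beta^2}2\partial_\Lambda\|f_y^\Lambda\|^2 .
\]
The matrix element of the bracket is at most $\|a(\dot F_y)\chi\|+\|a(\dot F_y)\chi'\|+|\gamma_\Lambda(y)|$. By \eqref{eq:pars}, the first two terms have $y$-integral at most $C\theta L\Lambda^{-2}$. For the third we use \eqref{eq:poisson} with $b(k)=\partial_\Lambda[\eta(k/\Lambda)^2]/2\omega(k)$ and $B=C\Lambda^{-2}$. Since $\int_0^\infty\partial_\Lambda[\eta(k/\Lambda)^2]\dd k/k=1/\Lambda$, we have $\check b(0)=(2\pi\Lambda)^{-1}[1+O(m^2/\Lambda^2)]$. The leading term cancels $\Delta/\Lambda$, leaving
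\begin{equation}\label{eq:gamma}
|\gamma_\Lambda(y)|\le C\Lambda^{-1}[1+\Lambda d(y)]^{-3}+Cm^2\Lambda^{-3}.
\end{equation}
Thus $\int|\gamma_\Lambda|\dd y\le C(\Lambda^{-2}+m^2L\Lambda^{-3})$. We now integrate over the cutoff from $\Lambda$ to $\infty$, which converges because $\Delta<1$. \hfill$\square$

Taking $G=0$ shows that $(H_0+1)^{-1/2}V^\Lambda(H_0+1)^{-1/2}$ converges in norm, which defines the quadratic form $V=V^\infty$. It also shows that for $\max(m,1/L)\le\Lambda_0\le\Lambda\le\infty$ and any unit vector,
\begin{equation}\label{eq:form}
|\langle V^\Lambda\rangle|\le C\sum_\nu|\lambda_\nu|\Lambda_0^{\Delta_\nu}\Big(L+\Lambda_0^{-1}\sqrt{L\langle H_0\rangle}\Big).
\end{equation}
So $V$ has relative form bound zero with respect to $H_0$. By standard results on form perturbations (Ref.~\cite{RS}, Theorems X.17, XIII.68 and VIII.25), $H$ is self-adjoint with the form domain of $H_0$, has discrete spectrum, and is the norm resolvent limit of $H^\Lambda=H_0+V^\Lambda$. In particular $e^{-iH^\Lambda t}\to e^{-iHt}$ strongly.

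\subsection*{The commutator estimate}

In this section and the next we use units with $K=1$. The couplings are then the $g_\nu$, and $N=N_K$ counts the quanta with $1<k_j<2$. We assume $m\le1$ and $L\ge1$. Let $\zeta\ge0$ be smooth, even, non-zero and supported in $1<|k|<2$. Define
\[
h_x(j)=\sqrt{2\omega_j}\,\zeta(k_j)e_j(x),\qquad G_{x,s}^\pm(j)=e^{-i\omega_js}\big[-\beta f_x^1(j)\pm ih_x(j)\big],
\]
\begin{equation}
O=\int_0^L\!\dd x\,W(-\beta f_x^1)\big[W(ih_x)-W(-ih_x)\big],\qquad
O_s=e^{-iH_0s}Oe^{iH_0s}=\int_0^L\!\dd x\,\big[W(G_{x,s}^+)-W(G_{x,s}^-)\big].
\end{equation}
The bracket in $O$ acts only on the band. The prefactor acts only below the band, and its role is to neutralise the vertex operator $e^{i\beta\phi}$ in $V$.

\textbf{Lemma 2.} \emph{For every unit vector $\chi$ and all $s$, $\|O_s\chi\|+\|O_s^\dagger\chi\|\le C\sqrt{L(\langle N\rangle_\chi+1)}$.}

\emph{Proof.} Since $[N,H_0]=0$ and $O^\dagger$ has the same form as $O$, it suffices to bound $\|O\chi\|$. Apply \eqref{eq:path} to $W(\pm ih_x)$. The scalar terms cancel in the difference. Hence $O$ is a sum of four $\tau$-averages of operators $\int Y_xa(h_x)\dd x$ and $\int a^\dagger(h_x)Y_x\dd x$, where $Y_x$ is $W(-\beta f_x^1)W(\pm i\tau h_x)$ times a number of modulus at most one. For the first type, the Cauchy--Schwarz and Parseval relations give the bound $C\sqrt{L\langle N\rangle}$.

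For the second type put $\psi_j=\int h_x(j)Y_x\chi\,\dd x$. Using $\sum_ja_j^\dagger(N+1)^{-1}a_j\le1$, with sums over the band, and then Bessel's inequality, we get
\[
\Big\|\sum_ja_j^\dagger\psi_j\Big\|^2\le\sum_j\|(N+1)^{1/2}\psi_j\|^2\le C\int_0^L\|(N+1)^{1/2}Y_x\chi\|^2\dd x .
\]
Finally, $[a_j,W(F)]=iF_jW(F)$ implies $\|N^{1/2}Y_x\chi\|\le\|N^{1/2}\chi\|+\|h_x\|$, and $\|h_x\|\le C$. \hfill$\square$

\textbf{Lemma 3.} \emph{One can choose $\zeta$ and a real $M\ne0$, depending only on $\beta$ and $\eta$, such that the following holds. Let $m\le\kappa$, $1/L\le\kappa$, $\sum_{\nu<p}|g_\nu|\le\kappa|g|$, $|s|\le t_0\le1$ and $\Lambda\ge4$. Then all $\theta$-bounded $\chi,\chi'$ satisfy}
\begin{equation}
\big|\langle\chi|i[V^\Lambda,O_s]|\chi'\rangle-MgL\langle\chi|\chi'\rangle\big|\le\delta\,|g|L,
\end{equation}
\emph{where $\delta=\delta(\kappa,\theta,t_0)\to0$ as $(\kappa,\theta,t_0)\to0$.}

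\emph{Proof.} Throughout, $o(1)$ refers to this limit and is uniform in $\chi,\chi',s,\Lambda$ and the couplings.

\emph{Reduction to cutoff $4$.} By \eqref{eq:weyl}, for $\beta'=\pm\beta_\nu$,
\[
[W(\beta'f_y^\Lambda),W(G_{x,s}^\pm)]=-2i\sin\big(\beta'\sigma^\pm(x,y)\big)\,W(\beta'f_y^\Lambda+G_{x,s}^\pm),
\]
where, independently of $\Lambda\ge4$,
\[
\sigma^\pm(x,y)=\sum_jb^\pm(k_j)e_j(x)e_j(y),\qquad b^\pm(k)=\beta\eta(k)\frac{\sin\omega s}{2\omega}\pm\zeta(k)\cos\omega s .
\]
Both $\sin(\omega s)/\omega$ and $\cos\omega s$ are entire functions of $\omega^2=k^2+m^2$. So $b^\pm\mp\zeta$ and its first four derivatives are $O(|s|)$, uniformly in $m\le1$. Then \eqref{eq:poisson} gives
\[
\sup_y\int_0^L|\sigma^\pm|\,\dd x\le C,\qquad\iint\big|\sigma^\pm(x,y)\mp\check\zeta(x-y)\big|\,\dd x\,\dd y\le C(|s|L+1).
\]
By the first bound and Lemma 1, replacing $\Lambda$ by $4$ changes the matrix element by at most $C|g|(\theta L+1+m^2L)=|g|L\,o(1)$. The terms with $\nu<p$ then contribute at most $C\kappa|g|L$. By the second bound, we may replace $\sigma^\pm$ by $\pm\check\zeta(x-y)$ at a cost $|g|L\,o(1)$. Writing $y=x+r$, we obtain
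\begin{equation}\label{eq:reduced}
\frac{\langle\chi|i[V^\Lambda,O_s]|\chi'\rangle}{gL}=-4^\Delta\int_{\mathbb R}\!\dd r\,\sin\big(\beta\check\zeta(r)\big)\sum_\pm\big[I^\pm_\beta(r)-I^\pm_{-\beta}(r)\big]+o(1),
\end{equation}
with
\[
I^\pm_{\beta'}(r)=\frac1L\int\!\dd x\,\langle\chi|W(F_x)|\chi'\rangle,\qquad F_x=\beta'f^4_{x+r}+G_{x,s}^\pm .
\]
The $x$-integral runs over $x,x+r\in[0,L]$. Since $|I^\pm_{\beta'}|\le1$ and $\check\zeta$ is integrable, dominated convergence allows us to work at fixed $r$. The family $F_x$ has the form \eqref{eq:family}, with
\[
\alpha=\beta'\eta(k/4)\cos kr+e^{-i\omega s}\big[-\beta\eta(k)\pm2i\omega\zeta(k)\big],\qquad\alpha'=\beta'\eta(k/4)\sin kr .
\]

\emph{Neutral terms, $\beta'=\beta$.} Here $|\alpha|+|\alpha'|\le C(1+|r|)\omega$. By \eqref{eq:vac} and \eqref{eq:pars}, we may replace $W(F_x)$ by $e^{-\|F_x\|^2/2}$ with an error $C(1+|r|)\theta$.

Now $\|F_x\|^2$ equals $\sum_j(|\alpha_j|^2+|\alpha_j'|^2)/2L\omega_j$ plus $O(L)$ terms $\cos2k_jx$ and $\sin2k_jx$ with coefficients $O(1/L)$. By orthogonality, this oscillating part has mean square $O(1/L)$ over $x$. The function $(|\alpha|^2+|\alpha'|^2)/\omega$ is $O(\omega)$ near $k=0$, so it converges uniformly on $[0,4]$ to a continuous function as $m,s\to0$. Using $\eta(k)\eta(k/4)=\eta(k)$, the Riemann sum therefore tends to
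\[
Q(r)=\int_0^\infty\frac{\dd k}{2\pi k}\Big\{\beta^2[\eta(k/4)-\eta(k)]^2+4k^2\zeta(k)^2+2\beta^2\eta(k)(1-\cos kr)\Big\}.
\]
Hence $I_\beta^\pm(r)=e^{-Q(r)/2}\langle\chi|\chi'\rangle+o(1)$.

\emph{Charged terms, $\beta'=-\beta$.} Split $F_x=F_x^<+F_x^>$ at a momentum $k_0\in(0,1/2)$. The unitary $W(F_x^<)$ commutes with $a(F_x^>)$, so \eqref{eq:vac} gives
\[
|\langle\chi|W(F_x)|\chi'\rangle|\le e^{-\|F_x^>\|^2/2}+\|a(F_x^>)\chi\|+\|a(F_x^>)\chi'\| .
\]
By \eqref{eq:pars}, the last two terms have $x$-average at most $C\theta/k_0$. We evaluate $\|F_x^>\|^2$ as before, keeping only the modes $k_0<k<1/2$, and find
\[
\limsup|I_{-\beta}^\pm(r)|\le\exp\Big[-2\Delta\int_{k_0}^{1/2}(1+\cos kr)\frac{\dd k}k\Big].
\]
The right side vanishes as $k_0\to0$, so $I_{-\beta}^\pm(r)=o(1)$.

\emph{The constant.} Inserting these limits in \eqref{eq:reduced} proves the estimate with
\[
M=-2\cdot4^\Delta e^{-Q(0)/2}\int\sin\big(\beta\check\zeta(r)\big)R(r)\,\dd r,\qquad
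R(r)=\exp\Big[-2\Delta\int_0^\infty\eta(k)(1-\cos kr)\frac{\dd k}k\Big].
\]
By the L\'evy--Khintchine formula, $R$ is the characteristic function of a probability measure $\rho$ with L\'evy density $\Delta\eta(k)/|k|$. One convolution factor of $\rho$ is the compound Poisson law formed by the jumps $1/4<|k|<1/2$. Finite sums of such jumps are dense in $\mathbb R$, so this factor, and hence $\rho$, gives positive mass to every open interval. Therefore $\int\check\zeta R\,\dd r=\int\zeta\,\dd\rho>0$. After multiplying $\zeta$ by a small enough positive constant, the linear term of the sine dominates and $M\ne0$. \hfill$\square$

\subsection*{Proof of the Proposition}

With $K=1$, the hypotheses read $\langle H_0\rangle_\chi\le\kappa L$ and $\langle N\rangle_\chi+1\le\kappa g^2L$. The second implies $1/L\le\kappa$. Let $\Lambda\ge4$ and $\chi_s=e^{-iH^\Lambda s}\chi$. Equation \eqref{eq:form} with $\Lambda_0=1$ gives $|\langle V^\Lambda\rangle|\le\frac12\langle H_0\rangle+C\kappa L$. Conservation of $\langle H^\Lambda\rangle$ then shows that all $\chi_s$ are $\theta$-bounded with $\theta^2=C\kappa$.

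Fix $0<t\le t_0\le1$ and consider
\[
\Gamma(s)=\langle\chi_{s-t}|O_s|\chi_s\rangle,\qquad0\le s\le t .
\]
Since $V^\Lambda$ is bounded, the vectors $e^{iH_0s}\chi_s$ and $e^{iH_0s}\chi_{s-t}$ are differentiable, and $\Gamma'(s)=\langle\chi_{s-t}|i[V^\Lambda,O_s]|\chi_s\rangle$. The overlap $\langle\chi_{s-t}|\chi_s\rangle$ does not depend on $s$ and equals the survival amplitude $\mathcal A(t)=\langle\chi|\chi_t\rangle$. Lemma 3 therefore gives
\[
|\Gamma(t)-\Gamma(0)-MgLt\,\mathcal A(t)|\le\delta|g|Lt .
\]
At each endpoint one of the two vectors is $\chi$ itself. By Lemma 2, $|\Gamma(0)|+|\Gamma(t)|\le\|O\chi\|+\|O_t^\dagger\chi\|\le C\sqrt\kappa\,|g|L$. Hence
\begin{equation}
|\mathcal A(t)|\le C\big(\sqrt\kappa/t+\delta\big),\qquad0<t\le t_0 .
\end{equation}
This bound is uniform in $\Lambda$, so it also holds for the evolution generated by $H$. For any real $E$,
\[
\frac1{t_0}\int_{-t_0}^{t_0}\Big(1-\frac{|t|}{t_0}\Big)e^{iEt}\mathcal A(t)\,\dd t=\Big\langle\frac{\sin^2[(H-E)t_0/2]}{[(H-E)t_0/2]^2}\Big\rangle_\chi .
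\]
The function of $H$ on the right is non-negative, and exceeds $1/2$ when $|H-E|\le1/2$. We use $|\mathcal A|\le1$ for $|t|\le\kappa^{1/4}$ and the bound above otherwise. The weight of $\chi$ in $[E-\frac12,E+\frac12]$ is thus at most
\[
4\kappa^{1/4}/t_0+C\kappa^{1/4}+C\delta .
\]
First choose $t_0$ so that $C\delta\le\epsilon/2$ for all sufficiently small $\kappa$. Then choose $\kappa$ so that the other two terms sum to at most $\epsilon/2$. \hfill$\square$

\subsection*{Proof of the Theorem}

We return to the original units. Constants may now depend on the model and the basis, and those written $C_\epsilon$ also on $\epsilon$. Set
\[
K=AT\log T .
\]
The constant $A$ is chosen large, independently of $T$ and $L$. After that, the constant in \eqref{eq:range} is chosen large. For large $A$ the conditions on $m$ and $g_\nu$ in the Proposition hold with $\kappa=\kappa(\epsilon)$. We prove (i) with $2\epsilon$ in place of $\epsilon$, which suffices.

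\subsubsection*{Change of basis}

The basis Hamiltonian is $H_\mu=\sum_j\varpi_jb_j^\dagger b_j$, with $\varpi_j=(k_j^2+\mu^2)^{1/2}$ and
\[
b_j=u_ja_j+v_ja_j^\dagger,\qquad u_j=\frac{\varpi_j+\omega_j}{2\sqrt{\varpi_j\omega_j}},\qquad v_j=\frac{\varpi_j-\omega_j}{2\sqrt{\varpi_j\omega_j}} .
\]
For $m=\mu$ this transformation is trivial. Otherwise $m>0$, and it is unitarily implemented because $\sum_jv_j^2<\infty$. For unit vectors, $\|b_j\chi\|^2\le2(u_j^2+v_j^2)\|a_j\chi\|^2+2v_j^2$, and likewise with $a_j$ and $b_j$ exchanged. Moreover $\varpi_j(u_j^2+v_j^2)\le C\omega_j$ and $\sum_j\varpi_jv_j^2\le CL$, while $v_j^2\le CK^{-4}$ in the band. With $N_K'=\sum_{K<k_j<2K}b_j^\dagger b_j$ we obtain the form inequalities
\begin{equation}\label{eq:bog}
H_\mu\le C(H_0+L),\qquad N_K\le C_1(N_K'+K^{-3}L).
\end{equation}

\subsubsection*{Weight of the exceptional set}

Let $\Phi$ be a state as in (i). Then $\langle H\rangle_\Phi\le T^2L$. By \eqref{eq:form} with $\Lambda_0=\max(m,1)$ and by \eqref{eq:bog}, both $\langle H_0\rangle_\Phi$ and $\langle H_\mu\rangle_\Phi$ are at most $C_2T^2L$, for some $C_2\ge1$. Define
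\[
U_*=\frac{C_2T^2L}\epsilon,\qquad n_*=\Big\lceil\frac{\kappa g^2KL}{3C_1}\Big\rceil,\qquad\cG=\{i:\ E_i^0\le U_*,\ N_K'\ge n_*\}.
\]
Since $g^2KL=\lambda_p^2K^{2\Delta-3}L$, we have $n_*\ge\xi=cL/L_T$ for a suitable $c>0$. By Markov's inequality, the states with $E_i^0>U_*$ carry weight at most $\epsilon$.

Let $\Pi$ project onto $N_K'<n_*$. Suppose that $\|\Pi\Phi\|^2>\epsilon$, and put $\chi=\Pi\Phi/\|\Pi\Phi\|$. By \eqref{eq:bog},
\[
\langle N_K\rangle_\chi+1\le\tfrac13\kappa g^2KL+C_1K^{-3}L+1\le\kappa g^2KL,
\]
where the last step holds because $K^{2\Delta}$ and $L/L_T$ are large. The projector $\Pi$ commutes with the part of $H_0$ outside the band, and the part inside is at most $3KN_K$. Thus for large $A$,
\[
\langle H_0\rangle_\chi\le C_2T^2L/\epsilon+3\kappa g^2K^2L\le\kappa K^2L .
\]
So $\chi$ satisfies \eqref{eq:few}. Since $\Phi$ lies in a spectral interval of length $T\le K$, the Proposition gives $\|\Pi\Phi\|^2=|\langle\chi|\Phi\rangle|^2\le\epsilon$, a contradiction. The weight of $\Phi$ outside $\cG$ is therefore at most $2\epsilon$, which proves (i).

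\subsubsection*{Size of the exceptional set}

Let $S$ be a shell or subshell that meets $\cG$. Call a mode \emph{free} if its occupation is not prescribed in $S$. All modes with $k_j>T$ are free. Let $\Omega(U)$ count the configurations of the free modes, of any parities, with energy at most $U$. After subtracting the energy of the prescribed modes, $S$ consists of the configurations with two given parities and energy in $(U-2\pi/L,U]$, for some $U\le2U_*$.

Occupying $J$ distinct modes costs an energy of at least $\pi J^2/2L$. So a configuration of energy at most $2U_*$ occupies at most $J=(4U_*L/\pi)^{1/2}=C_\epsilon TL$ distinct modes. Choose $\Theta=C_\epsilon T$ so large that $\Theta\ge3(T+\mu+2\pi/L)$, and that at least $3J$ modes have $k_j>T$ and $\varpi_j\le\Theta$. We use three counting arguments.

First, a configuration of energy at most $U'-\Theta$ can be extended in at least $3J$ ways by one quantum of energy at most $\Theta$. Each result arises in at most $J$ ways. Hence
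\begin{equation}\label{eq:grow}
\Omega(U'-\Theta)\le e^{-1}\Omega(U')\qquad\text{for all }U'\le2U_* .
\end{equation}

Second, any configuration of energy at most $U-\Theta$ can be mapped into $S$. We add at most one quantum to each of the lowest free even and odd modes, so that the parity of the even modes is correct and that of the odd modes is wrong. We then add one quantum in the highest odd mode that keeps the energy at most $U$. This mode is free by the choice of $\Theta$, and the result lies in $S$ because $\varpi_{j+2}-\varpi_j\le2\pi/L$. The map is at most $4J$-to-one, so
\begin{equation}\label{eq:shell}
\Omega(U-\Theta)\le4J\,|S| .
\end{equation}

Third, every element of $\cG\cap S$ arises by adding $n_*$ band quanta to a configuration of energy at most $U-n_*K$. The band has at most $KL$ modes, and $KL/n_*\le C_\epsilon K^4$. The number of ways to choose these quanta is thus at most $[e(1+KL/n_*)]^{n_*}\le(C_\epsilon K^4)^{n_*}$. Iterating \eqref{eq:grow}, we obtain
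\begin{equation}\label{eq:count}
|\cG\cap S|\le(C_\epsilon K^4)^{n_*}\Omega(U-n_*K)\le(C_\epsilon K^4)^{n_*}e^{2-n_*K/\Theta}\,\Omega(U-\Theta).
\end{equation}

The ratio $K/\Theta$ is proportional to $A\log T$. For large $A$ we therefore have $K/\Theta\ge\log(C_\epsilon K^4)+4$ for all $T\ge3$. Then \eqref{eq:shell} and \eqref{eq:count} give
\[
|\cG\cap S|/|S|\le4Je^{-2n_*}.
\]
Finally, $\log4J\le C_\epsilon\log T+\log(L/L_T)\le\xi$ when the constant in \eqref{eq:range} is large. As $n_*\ge\xi$, this proves (ii). \hfill$\square$

\subsection*{Windows defined by the mean energy}

Let $m=\mu=0$. In a Fock state with occupations $n_j$, the expectation value of a vertex operator is a product of Laguerre polynomials,
\[
\langle\Lambda^\Delta W(\beta f_y^\Lambda)\rangle=\Lambda^\Delta e^{-\beta^2\|f_y^\Lambda\|^2/2}\prod_j\mathrm L_{n_j}(t_j),\qquad t_j=\beta^2f_y^\Lambda(j)^2\le4/j .
\]
The logarithmic derivative of the prefactor with respect to $\Lambda$ is $\gamma_\Lambda(y)$. Integrating \eqref{eq:gamma} from $\Lambda=1/d(y)$ shows that the prefactor is at most $Cd(y)^{-\Delta}$.

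We bound the product by Sonin's method \cite{Szego}. For $n\ge1$, the Laguerre equation shows that $\mathrm L_n^2+t\,\mathrm L_n'^2/n$ has derivative $(2t-1)\mathrm L_n'^2/n$. Hence $|\mathrm L_n(t)|\le1$ on $[0,1/2]$, which covers all factors with $j\ge8$. Each of the other seven obeys $|\mathrm L_n(t)|\le e^{t/2}\le e^2$, by unitarity of $W$. The same argument applies to every frequency, and integration over $y$ gives
\[
\big|\langle\Phi_i^0|H|\Phi_i^0\rangle-E_i^0\big|\le v:=CL^{1-\Delta_1}\qquad\text{for all }i .
\]

Now let $S$ consist of the basis states of one sector with mean energy in $[E_-,E_+]$, where $E_+\le T^2L$ and $E_+-E_-\ge2v+2\pi/L$. All its states have $E_i^0\le U:=E_++v$, and it contains the whole shell with upper edge $U-2v$. At fixed $T$ and large $L$ we have $U\le2U_*$ and $n_*K\ge2v+\Theta$. The first inequality in \eqref{eq:count} still holds. Iterating \eqref{eq:grow} up to $U-2v-\Theta$ and applying \eqref{eq:shell} to this shell gives
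\[
|\cG\cap S|/|S|\le4Je^{-2n_*+2v/\Theta}.
\]
Since $J=O(L)$, $v=o(L)$ and $n_*\ge\xi\propto L$, this is at most $e^{-\xi}$ for large $L$. If $w_S\ge\sqrt\epsilon$, then by (i) at most a fraction $\sqrt\epsilon$ of $w_S$ lies outside $\cG$, and \eqref{eq:bulk}--\eqref{eq:tail} follow as in the main text.

\end{document}
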